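# Uniform universal generators and hyper-recurrent terms: two problems of Statman

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed λ-term $M$ that β-reduces to $(\lambda y.M)X$ for every closed term $X$. Thus uniform universal generators exist for β- and βη-reduction. We prove that they do not exist in combinatory logic, for any context. This settles Problem 10 of the TLCA list (Problem 54 of the RTA list) in all three calculi for which it is posed. We also prove that every λ-term has a β-expansion, with the same free variables, to which it does not reduce. Hence the λβ-calculus has no hyper-recurrent term, which answers Problem 53 of the RTA list. The construction adapts the Accordion of Cerda and Vaux Auclair.

## 1. Introduction

### The problems and the known results

A *universal generator* is a term whose reducts contain every closed term as a subterm. Such terms are classical [2], but in the usual constructions the surrounding context depends on the subterm. A term $M$ is a *uniform universal generator* if there is a single context $C$, with at least one hole, such that $M\twoheadrightarrow C[X]$ for every closed $X$.

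Statman asked in 1993 whether such terms exist [14; 12, Problem 54]. The TLCA list records the question as open for combinatory logic with weak reduction (CL), for λβ and for λβη [16, Problem 10]. To my knowledge, the best previous result is Statman's theorem that none exists in CL when the context has the form $N\,\square$ [14].

A closed term is *hyper-recurrent* if any two closed terms convertible with it reduce to each other. Statman proved that CL has no such term [13]. The question for the λ-calculus is Problem 53 of [12]. The two problems are linked, because a hyper-recurrent $M$ would reduce to $(\lambda y.M)X$ for every closed $X$.

Problem 55 of [12] records that every recursively enumerable (r.e.), conversion-closed set of closed terms has the form $\{X: PX=Q\}$. It asks which sets have the form $\{X: Q\twoheadrightarrow PX\}$.

### New results

**Theorem A.** *There is a closed λ-term $M$ such that $M\twoheadrightarrow_\beta(\lambda y.M)X$ for every closed $X$. In particular, uniform universal generators exist for β and for βη.*

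*More generally, let $\mathcal A$ be a nonempty r.e. set of closed terms that is closed under β-conversion between closed terms. Then there is a closed $M$ with*
$$\mathcal A=\{X: M\twoheadrightarrow_\beta(\lambda y.M)X\}.$$

**Theorem B.** *There are closed CL terms $P_0,P_1,\dots$ with the following property. For every CL term $M$ and every context $C$ with at least one hole, $M\twoheadrightarrow C[P_i]$ holds for only finitely many $i$. In particular, CL has no uniform universal generator.*

**Theorem C.** *For every λ-term $M$ there is a term $N$, with the same free variables, such that $N\twoheadrightarrow_\beta M$ but not $M\twoheadrightarrow_\beta N$. In particular, λβ has no hyper-recurrent term.*

The context in Theorem A has exactly the form that Statman excluded in CL. Theorem A also answers Problem 55 for conversion-closed sets: those of the required form are precisely the r.e. ones. (For the empty set, take $Q=\lambda x.x$.) We do not characterise the sets that are not conversion-closed, and we do not claim Theorem C for βη.

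### Method and credit

The Accordion of Cerda and Vaux Auclair [4] has a head reduction that proceeds in rounds. In round $n$ the term stretches to display the $n$-th stage of a construction, and then compresses. Its reducts are controlled by listing its head reducts and applying head–internal decomposition. We use both this design and this analysis.

The Accordion's round counter is a numeral, which would prevent a fixed context here. We instead store the counter as an $n$-fold β-expansion of one fixed term. Head reduction can use this counter, while internal reduction can erase it.

The two negative results also control all reducts through the head reduction. Theorem B studies that reduction modulo finitely many equations. Tails of a reduction sequence are also used, for a different problem, by Imamura [7]. Theorem C weights the head steps, using marks in the tradition of Lévy's labels [9] and the clocked λ-calculus [6]. Its proof uses the indexed form [1] of Takahashi's parallel reduction [15].

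## 2. Conventions and standard facts

Application associates to the left, and $I=\lambda x.x$. The symbol $=$ denotes syntactic identity up to renaming of bound variables. A *head step* is a weak head step:
$$(\lambda x.A)B\,C_1\cdots C_n\to_h A[B/x]\,C_1\cdots C_n.$$
We write $\ulcorner n\urcorner$ for the standard numerals, which are closed normal forms, and $\mathsf{Suc}$ for a successor combinator. We use four standard facts about λβ.

* **(F1)** If $X\twoheadrightarrow UV$, then $X\twoheadrightarrow_h AB$ for some $A\twoheadrightarrow U$ and $B\twoheadrightarrow V$. This is head–internal decomposition [11; 2, §11.4], specialised to a reduction ending in an application.
* **(F2)** Solvability, that is, having a head normal form, is invariant under conversion. If $M$ has an infinite head reduction, then $M$ and $\lambda y.M$ are unsolvable [2, §8.3].
* **(F3)** Total recursive functions are λ-definable. There is a closed term $E$ such that every closed term is a reduct of some $E\ulcorner n\urcorner$ [2, §§6.3, 8.1; 3].
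* **(F4)** The λ-theory $\mathcal H$, which equates all unsolvable terms, is consistent [2, §16.1]. Hence it does not equate distinct numerals.

## 3. An accordion with an erasable counter

Fix a closed term $G$. Let $\Phi(j)$ abbreviate the term
$$\Phi(j)=\lambda vk.\,\bigl(\lambda y.\,j\,(\mathsf{Suc}\,v)\,k\bigr)\,(G\,v).$$
Define
$$J_0=\lambda vk.k,\qquad J_{n+1}=\Phi(J_n),\qquad v_0=\ulcorner0\urcorner,\qquad v_{i+1}=\mathsf{Suc}\,v_i,$$
$$W=\lambda wj.\;j\,v_0\,\bigl(w\,w\,\Phi(j)\bigr),\qquad M_n=W\,W\,J_n,\qquad M=M_0.$$

**Lemma 3.1.** *For every $n$, we have $J_n\twoheadrightarrow J_0$ and $M_n\twoheadrightarrow M$.*

*Proof.* We have
$$\Phi(J_0)\to\lambda vk.\,J_0\,(\mathsf{Suc}\,v)\,k\twoheadrightarrow J_0.$$
By induction, $J_{n+1}=\Phi(J_n)\twoheadrightarrow\Phi(J_0)\twoheadrightarrow J_0$. The second claim follows. ∎

**Proposition 3.2.** *$M\twoheadrightarrow(\lambda y.M)X$ if and only if $Gv_i\twoheadrightarrow X$ for some $i$.*

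*Proof.* We list every term in the head reduction from $M_n$ to $M_{n+1}$. It begins with

1. $W\,W\,J_n$,
2. $\bigl(\lambda j.\,j\,v_0\,(WW\,\Phi(j))\bigr)\,J_n$.

For $i=0,\dots,n-1$ in turn, it then passes through

3. $J_{n-i}\,v_i\,M_{n+1}$,
4. $\bigl(\lambda k.\,(\lambda y.\,J_{n-i-1}\,v_{i+1}\,k)\,(Gv_i)\bigr)\,M_{n+1}$,
5. $(\lambda y.\,J_{n-i-1}\,v_{i+1}\,M_{n+1})\,(Gv_i)$.

It ends with

6. $J_0\,v_n\,M_{n+1}$,
7. $(\lambda k.k)\,M_{n+1}$,

and the next term is $M_{n+1}$. Concatenating these rounds gives the whole head reduction of $M$, which is therefore infinite.

Suppose $Gv_i\twoheadrightarrow X$, and choose $n>i$. By Lemma 3.1, the function part of term 5 reduces to $\lambda y.M$. Hence $M\twoheadrightarrow(\lambda y.M)X$.

Conversely, suppose $M\twoheadrightarrow(\lambda y.M)X$. By (F1), some listed term $AB$ satisfies $A\twoheadrightarrow\lambda y.M$ and $B\twoheadrightarrow X$. By (F2), $A$ is unsolvable. In terms 1 and 2, the function part is convertible to the head normal form $\lambda j.\,j\,v_0\,(WW\,\Phi(j))$. In terms 3, 4, 6 and 7, it is convertible to $I$, by Lemma 3.1. So $AB$ is an instance of term 5, and $B=Gv_i$ for some $i$. ∎

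**Proof of Theorem A.** Since $v_i\twoheadrightarrow\ulcorner i\urcorner$, the first assertion follows by taking $G=E$.

For the second, the set $\{n:E\ulcorner n\urcorner\in\mathcal A\}$ is r.e. It is nonempty, by (F3) and the closure of $\mathcal A$ under conversion. Let it be the range of a total recursive function $f$, λ-defined by a closed term $F$. Take $G=\lambda v.E(Fv)$, so that $Gv_i\twoheadrightarrow E\ulcorner f(i)\urcorner$.

Every reduct of $Gv_i$ is closed and convertible to $E\ulcorner f(i)\urcorner$, so it belongs to $\mathcal A$. Conversely, every $X\in\mathcal A$ is a reduct of some $E\ulcorner n\urcorner$. That term belongs to $\mathcal A$, so $n=f(i)$ for some $i$, and $Gv_i\twoheadrightarrow X$. Proposition 3.2 completes the proof. ∎

## 4. Combinatory logic

Lemma 3.1 reduces under $\lambda v$, so one reduction removes a pattern that later has infinitely many different instances. In CL, a finite reduction can be accounted for by finitely many equations between fixed terms, with no instantiation. We turn this difference into a proof of Theorem B.

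### 4.1 Orbits

In this section, terms are built by application from the *atoms* $\mathsf S$, $\mathsf K$ and variables. Reduction is weak reduction, and $=_w$ is weak conversion. The head steps are
$$\mathsf K\,a\,b\,\vec d\to_h a\,\vec d,\qquad \mathsf S\,a\,b\,c\,\vec d\to_h a\,c\,(b\,c)\,\vec d.$$
A term $A$ *diverges* if its head reduction is infinite. Otherwise $\operatorname{hnf}(A)$ denotes the last term of that reduction. If $A$ diverges, so does $AB$.

Define the *successor* of an application by
$$(AB)^+=\begin{cases}a&\text{if }\operatorname{hnf}(A)=\mathsf K a,\\ aB(bB)&\text{if }\operatorname{hnf}(A)=\mathsf S ab.\end{cases}$$
In all other cases, and for atoms, the successor is undefined. When $X^+$ is defined, $X$ head-reduces to it in at least one step.

The *orbit* of $X$ is the sequence $X^{(0)}=X$, $X^{(k+1)}=(X^{(k)})^+$. Call $X$ *active* if its orbit is infinite. This is the root-activity familiar from infinitary rewriting [8]. Active terms diverge.

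A pair $(R,R')$ is *admissible* if either

* $R$ is a redex and $R'$ is its contractum, or
* both $R$ and $R'$ diverge.

Throughout, $\Gamma$ denotes a **finite** set of admissible pairs. Let $\sim_\Gamma$ be the least congruence for application that contains $\Gamma$. It is not required to be closed under substitution. Write $AB\approx_\Gamma A'B'$ when $A\sim_\Gamma A'$ and $B\sim_\Gamma B'$.

For a fixed admissible pair $(R,R')$, write $X\rightrightarrows Y$ if $Y$ results from replacing zero or more disjoint occurrences of $R$ in $X$ by $R'$.

**Lemma 4.1.** *If $A\rightrightarrows A'$, then either both terms diverge, or*
$$\operatorname{hnf}(A)=h\,a_1\cdots a_n,\qquad\operatorname{hnf}(A')=h\,a_1'\cdots a_n',$$
*with the same atom $h$ and with $a_i\rightrightarrows a_i'$ for each $i$.*

*Consequently, if also $B\rightrightarrows B'$, then $(AB)^+$ and $(A'B')^+$ are both undefined, or $(AB)^+\rightrightarrows(A'B')^+$.*

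*Proof.* Write $A=g\,b_1\cdots b_m$ with $g$ an atom. A replaced occurrence either lies inside some $b_i$ or is a prefix $g\,b_1\cdots b_r$.

If no prefix is replaced, then $A'=g\,b_1'\cdots b_m'$ with $b_i\rightrightarrows b_i'$. Either neither term has a head step, or both have one and the results are again related by $\rightrightarrows$.

If a prefix is replaced and $R,R'$ both diverge, then $A,A'$ both diverge.

Otherwise the replaced prefix is the head redex of $A$. Contracting it gives a term related to $A'$ with no prefix replaced, so the first case applies.

Iterating proves the first assertion. The second follows from the definition of the successor. ∎

**Lemma 4.2.**

(a) *If $X\approx_\Gamma Y$, then $X^+$ and $Y^+$ are both undefined, or $X^+\sim_\Gamma Y^+$.*

(b) *If $X\twoheadrightarrow UV$, then the orbit of $X$ contains a term $AB$ with $A\twoheadrightarrow U$ and $B\twoheadrightarrow V$.*

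(c) *If $X\twoheadrightarrow Y$, then $X$ is active if and only if $Y$ is. In that case there are $\Gamma$ and $s\ge0$ such that $X^{(k+s)}\approx_\Gamma Y^{(k)}$ for all large $k$.*

*Proof.* For (a), join $X$ to $Y$ by single replacements inside the two components, each in either direction. Apply Lemma 4.1 to each replacement.

For (b) and (c), first consider one step $X\to Y$, contracting $R$ to $R'$. Then $X\rightrightarrows Y$. Whenever $X^{(k)}\rightrightarrows Y^{(k)}$, one of the following holds.

* The whole term is replaced. Since $R^+=R'$, we have $Y^{(k)}=X^{(k+1)}$. From then on the orbits coincide, with a shift of one.
* The two terms are the same atom, and both orbits end.
* They are applications whose components are related by $\rightrightarrows$. By Lemma 4.1, both orbits end or $X^{(k+1)}\rightrightarrows Y^{(k+1)}$.

This proves (c) for one step, with $\Gamma=\{(R,R')\}$ and $s\in\{0,1\}$. It also shows that, for each $A'B'$ in the orbit of $Y$, the orbit of $X$ contains some $AB$ with $A\twoheadrightarrow A'$ and $B\twoheadrightarrow B'$. Both (b) and (c) follow by induction on the length of the reduction. ∎

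### 4.2 Orbits modulo finitely many equations

Call a $\sim_\Gamma$-class *exceptional* if it contains a member of a pair in $\Gamma$. There are finitely many exceptional classes.

**Lemma 4.3.** *Two terms in the same non-exceptional class are the same atom or are related by $\approx_\Gamma$. The applications in any one $\sim_\Gamma$-class fall into finitely many $\approx_\Gamma$-classes.*

*Proof.* Equivalent terms are joined by a chain of single replacements. In a non-exceptional class, no replacement occurs at the root. This proves both claims for such classes.

Let $X$ be an application in an exceptional class. Follow a chain from $X$ until it first reaches a member of a pair in $\Gamma$. No root replacement has yet occurred, so $X$ is $\approx_\Gamma$-equivalent to that member. There are finitely many such members. ∎

Let $\mathcal O(\Gamma,t)$ be the union of the orbits of all terms $\sim_\Gamma$-equivalent to $t$.

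**Lemma 4.4.** *Given $\Gamma$ and $t$, there are a finite set $\mathcal F$ of $\sim_\Gamma$-classes and a finite set $\mathcal U$ of active terms such that each $X\in\mathcal O(\Gamma,t)$ satisfies one of the following:*

* *the class of $X$ belongs to $\mathcal F$;*
* *$X$ is active, and there are $u\in\mathcal U$ and $k\geq 0$ with $X^{(l)}\approx_\Gamma u^{(k+l)}$ for all $l\ge0$.*

*Proof.* Call a class *special* if it is exceptional or contains $t$. Put the special classes in $\mathcal F$. By Lemmas 4.3 and 4.2(a), the successors of members of special classes lie in finitely many classes. Choose a representative $w$ of each of these classes.

If the orbit of $w$ ends or meets a special class, add to $\mathcal F$ the finitely many classes it visits up to the first such point. Otherwise put $w$ in $\mathcal U$.

Now let $X=Y^{(n)}$ with $Y\sim_\Gamma t$, and suppose that the class of $X$ is not special. Let $m<n$ be the last index below $n$ for which $Y^{(m)}$ lies in a special class. Then $Y^{(m+1)}\sim_\Gamma w$ for one of the chosen representatives. Put $k=n-m-1$. Lemmas 4.3 and 4.2(a) give, inductively,
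$$Y^{(m+1+i)}\sim_\Gamma w^{(i)}\qquad(0\le i\le k),$$
and none of these classes is special.

If $w\notin\mathcal U$, the class of $X$ was therefore added to $\mathcal F$. If $w\in\mathcal U$, the same induction continues forever and gives the second alternative. ∎

### 4.3 The test terms

Translate CL into the λ-calculus by $\mathsf K\mapsto\lambda xy.x$ and $\mathsf S\mapsto\lambda xyz.xz(yz)$. Write $X=_{\mathcal H}Y$ if $\mathcal H$ equates the translations of $X$ and $Y$.

A CL head step translates to two or three head steps, so divergent terms have unsolvable translations. Therefore $=_{\mathcal H}$ contains $=_w$ and every $\sim_\Gamma$.

Choose closed CL terms $q_i$ whose translations are β-equal to $\ulcorner i\urcorner$. By (F4), they are pairwise distinct modulo $=_{\mathcal H}$. By the fixed point theorem, choose a closed $D$ with
$$D=_w\mathsf S(\mathsf KD)(\mathsf{SKK}).$$
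Define $P_i=D\,q_i$.

**Lemma 4.5.** *$P_i$ is active. Every term in its orbit has the form $D'q'$ with $D'=_wD$ and $q'=_wq_i$.*

*Proof.* Let $D'=_wD$. Applying Lemma 4.1 along a conversion gives $\operatorname{hnf}(D')=\mathsf Sab$, with $a=_w\mathsf KD$ and $b=_w\mathsf{SKK}$. Hence $(D'q')^+=aq'(bq')$, where $aq'=_wD$ and $bq'=_wq'$. The claim follows by induction along the orbit. ∎

### 4.4 Proof of Theorem B

Theorem B is the case $\Gamma=\varnothing$, $t=M$ of the following statement.

**Proposition 4.6.** *For every context $C$ with at least one hole, every $\Gamma$ and every $t$, the set*
$$\mathcal I(C,\Gamma,t)=\{i:\ X\twoheadrightarrow C[P_i]\text{ for some }X\sim_\Gamma t\}$$
*is finite.*

*Proof.* We use induction on $C$, for all $\Gamma$ and $t$ simultaneously. Take $\mathcal F$ and $\mathcal U$ from Lemma 4.4.

**Base case: $C=\square$.** Suppose $X\sim_\Gamma t$ and $X\twoheadrightarrow P_i$. By Lemmas 4.2(c) and 4.5, $X$ is active, and from some index $k$ on, the right components of its orbit are $=_{\mathcal H}q_i$. Apply Lemma 4.4 to $X^{(k)}$.

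The applications in classes of $\mathcal F$ fall into finitely many $\approx_\Gamma$-classes. Each of these determines the right component modulo $=_{\mathcal H}$. So the first alternative accounts for finitely many $i$.

In the second alternative, the right components in the orbit of some $u\in\mathcal U$ are eventually $=_{\mathcal H}q_i$. Each $u$ accounts for at most one $i$.

**Inductive case: $C=C_1C_2$.** Suppose that $\mathcal I=\mathcal I(C,\Gamma,t)$ is infinite. By Lemma 4.2(b), for each $i\in\mathcal I$ there is a term
$$X_i=A_iB_i\in\mathcal O(\Gamma,t),\qquad A_i\twoheadrightarrow C_1[P_i],\quad B_i\twoheadrightarrow C_2[P_i].$$

*Step 1: the terms $X_i$ cannot accumulate in one class.* We claim:

> (†) For every $\Gamma'$, each $\sim_{\Gamma'}$-class contains $X_i$ for only finitely many $i$.

Otherwise, by Lemma 4.3, infinitely many indices give terms $X_i$ in one $\approx_{\Gamma'}$-class. Their left components lie in one $\sim_{\Gamma'}$-class, and so do their right components. At least one of $C_1,C_2$ has a hole, so this contradicts the induction hypothesis.

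*Step 2: passing to a single orbit.* By (†) and Lemma 4.4, we may replace $\mathcal I$ by an infinite subset and find one active term $u$ such that
$$X_i^{(l)}\approx_\Gamma u^{(k_i+l)}\qquad(i\in\mathcal I,\ l\ge0).$$
The integers $k_i$ are unbounded, again by (†).

Apply Lemma 4.2(c) to $X_i\twoheadrightarrow C[P_i]$. It shows that $C[P_i]$ is active, and that there are $\Gamma_i\supseteq\Gamma$ and $s_i\ge k_i$ with
$$C[P_i]^{(l)}\sim_{\Gamma_i}u^{(l+s_i)}\qquad\text{for all large }l.\tag{1}$$

*Step 3: $C[x]$ is active, for a fresh variable $x$.* Whenever $Y^+$ is defined, $(Y[P/x])^+=Y^+[P/x]$. So if the orbit of $C[x]$ ended at a term $Y$, then $Y[P_i/x]$ would be active for every $i\in\mathcal I$. We rule out each possibility for $Y$.

* If $Y=x$, then $C[P_i]\twoheadrightarrow P_i$. Hence $\mathcal I\subseteq\mathcal I(\square,\Gamma,t)$, contrary to the base case.
* If $Y$ is another atom, then $Y[P_i/x]$ is an atom and is not active.
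* Let $Y=AB$. If $A$ diverges, or $\operatorname{hnf}(A)$ has head $x$, then $A[P_i/x]$ diverges. Otherwise substitution preserves the head and the number of arguments of $\operatorname{hnf}(A)$. In either case $Y[P_i/x]$, like $Y$, has no successor.

Thus $C[x]$ is active, and
$$C[P_i]^{(l)}=C[x]^{(l)}[P_i/x]\qquad\text{for all }l.\tag{2}$$

*Step 4: periodicity.* Choose $i,j\in\mathcal I$ with $s_i<s_j$, and put
$$\Gamma'=\Gamma_i\cup\Gamma_j\cup\{(P_i,P_j)\}.$$
The added pair is admissible because both its terms diverge. By (1) and (2), for all large $l$,
$$u^{(l+s_i)}\sim_{\Gamma'}C[P_i]^{(l)}\sim_{\Gamma'}C[P_j]^{(l)}\sim_{\Gamma'}u^{(l+s_j)}.$$
So the orbit of $u$ is eventually periodic modulo $\sim_{\Gamma'}$, and it meets only finitely many classes. Every $X_n$ with $n\in\mathcal I$ lies in one of them. This contradicts (†). ∎

If $\mathsf I$ is taken as a third primitive, add the clause $(AB)^+=B$ when $\operatorname{hnf}(A)=\mathsf I$. The same proof applies.

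## 5. There is no hyper-recurrent λ-term

We return to λβ. We attach integer weights to reduction steps. If $M$ reduces to one particular expansion of itself, the weights of its head steps must be exponentially sparse. A second family of expansions forces those weights to contain long arithmetic progressions.

### 5.1 Marked terms

*Marked terms* are given by
$$A::=x\mid\lambda x.A\mid AA\mid\bullet A.$$
Substitution commutes with $\bullet$, and $\bullet^n$ denotes $n$ consecutive marks. Reduction is generated, in arbitrary contexts, by
$$(\bullet^n\lambda x.A)\,B\to A[B/x]\qquad(n\ge0).$$
The *weight* of this step is $n$.

A step is a *head step* if its context has the form $H::=\square\mid HB\mid\bullet H$. Every marked term either has exactly one head step, or has one of the forms $H[x]$ and $\bullet^n\lambda x.A$.

Let $\sigma(A)$ be the finite or infinite sequence of weights in the maximal head reduction of $A$. Let $\operatorname{Wt}(A)$ be the set of its entries.

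**Lemma 5.1.** *If $A\to B$ has weight $w$, then $\sigma(B)$ is obtained from $\sigma(A)$ by deleting some entries equal to $w$ (possibly none, possibly infinitely many).*

*Proof.* Fix $w$. Write $|A|_x$ for the number of free occurrences of $x$ in $A$. Define relations $\Rightarrow^p$ inductively. First, $x\Rightarrow^0x$. Next, if $A\Rightarrow^pA'$ and $B\Rightarrow^qB'$, then
$$\lambda x.A\Rightarrow^p\lambda x.A',\qquad\bullet A\Rightarrow^p\bullet A',\qquad AB\Rightarrow^{p+q}A'B',$$
$$(\bullet^w\lambda x.A)B\Rightarrow^{\,1+p+|A'|_xq}A'[B'/x].$$
Write $\Rightarrow$ for the union of these relations. It contains every step of weight $w$.

Under the same two hypotheses,
$$A[B/x]\Rightarrow^{\,p+|A'|_xq}A'[B'/x].\tag{3}$$
This follows by induction on the derivation of $A\Rightarrow^pA'$. The only case needing a calculation is the last rule. With bound variable $y$ and premises $U\Rightarrow^rU'$ and $V\Rightarrow^sV'$, the resulting index is
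$$1+(r+|U'|_xq)+|U'|_y(s+|V'|_xq)=(1+r+|U'|_ys)+\bigl|U'[V'/y]\bigr|_x\,q,$$
as required.

Now let $A\Rightarrow^pB$. If $A$ has the form $H[x]$ or $\bullet^n\lambda x.U$, then $B$ has the same kind of form, so neither term has a head step.

Otherwise $A=H[(\bullet^n\lambda x.U)V]$, with head reduct $A_1=H[U[V/x]]$. No application strictly above this redex is itself a redex. The derivation of $A\Rightarrow^pB$ therefore uses only the congruence rules along $H$. By (3), there are two cases, according to the rule used at the redex:

1. $n=w$ and $A_1\Rightarrow^{p-1}B$;
2. $B\to_hB_1$ with weight $n$, and $A_1\Rightarrow B_1$.

Repeat this along the head reduction of $A$. Case 1 deletes an entry $w$, and case 2 matches an entry of $\sigma(A)$ with the next entry of $\sigma(B)$. Case 1 decreases the index, so it cannot occur infinitely many times in succession. Hence all of $\sigma(B)$ is matched. ∎

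**Lemma 5.2.**

(a) *If $A\twoheadrightarrow B$, then $\operatorname{Wt}(B)\subseteq\operatorname{Wt}(A)$.*

(b) *If a reduction from $A$ contains infinitely many head steps, then every element of $\operatorname{Wt}(A)$ is the weight of some step of that reduction.*

*Proof.* Part (a) follows from Lemma 5.1.

For (b), let the reduction be $A=A_0\to A_1\to\cdots$. Suppose that $n\in\operatorname{Wt}(A)$ is not the weight of any of its steps. By Lemma 5.1, $n$ occurs in every $\sigma(A_k)$, and the position of its first occurrence never increases. A head step removes the first entry, so it strictly decreases this position. That cannot happen infinitely often. ∎

### 5.2 Markings evolve linearly

A *marking* of an ordinary term $M$ is a vector $u$ of natural numbers indexed by the nodes of its syntax tree. Let $M^u$ be the marked term with the specified number of marks immediately above each node. Call $u$ *positive* if all its entries are at least 1.

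Every β-step $M\to N$ lifts to a step $M^u\to N^{u'}$, and head steps lift to head steps. The weight of the lifted step is the entry of $u$ at the contracted abstraction.

Each node of $N$ is a copy of a node of $M$ and keeps that node's marks. It may also acquire the marks of the variable occurrence it replaces, and those above the contracted application. Thus every entry of $u'$ is a nonempty sum of entries of $u$, in a pattern independent of $u$.

Consequently, along a fixed finite β-reduction:

* the final marking and the weight of each step are linear functions of the initial marking, with nonnegative integer coefficients;
* positive markings remain positive.

### 5.3 The first expansion makes the weights sparse

Define $M^I$ by inserting $I$ above every node:
$$x^I=Ix,\qquad(\lambda x.A)^I=I(\lambda x.A^I),\qquad(AB)^I=I(A^IB^I).$$
Clearly $M^I\twoheadrightarrow M$. Let $\mathbf 1$ be the marking of $M$ with every entry equal to 1.

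**Proposition 5.3.** *If $M\twoheadrightarrow M^I$, there is a constant $\ell$ such that, for all integers $d,m\ge1$,*
$$\bigl|\operatorname{Wt}(M^{\mathbf 1})\cap[d,md]\bigr|\le\ell\,(1+\log_2m).$$

*Proof.* Let $\gamma$ be a cycle $M\twoheadrightarrow M^I\twoheadrightarrow M$ whose second part contracts the inserted identities, outermost first. The first of these contractions is a head step. Let $\ell$ be the length of $\gamma$, and let $L$ be the nonnegative matrix by which it acts on markings of $M$.

In a marked term, contracting an inserted identity has the form
$$\bullet^a\bigl((\bullet^b\lambda z.\bullet^cz)(\bullet^eX)\bigr)\to\bullet^{a+c+e}X.$$
The first part of $\gamma$ takes $\mathbf 1$ to a positive marking of $M^I$. Each node of $M$ therefore has at least three marks at the end of $\gamma$. In particular, $L\mathbf 1\ge2\cdot\mathbf 1$ entrywise. Since $L^k$ is nonnegative,
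$$L^{k+1}\mathbf 1\ge2L^k\mathbf 1\qquad(k\ge0).$$

Repeat $\gamma$ forever, starting from $M^{\mathbf 1}$. Let $w_{r,k}$ be the weight of its $r$-th step in round $k$. For fixed $r$, this is a fixed nonnegative linear form evaluated at $L^k\mathbf 1$. Hence $w_{r,k+1}\ge2w_{r,k}$.

Each of these $\ell$ sequences thus has at most $1+\log_2m$ values in $[d,md]$. The repeated cycle contains infinitely many head steps, so by Lemma 5.2(b) the sequences together cover $\operatorname{Wt}(M^{\mathbf 1})$. ∎

### 5.4 The other expansions give arithmetic progressions

Choose $f$ and $z$ not free in $M$, and put
$$T=\lambda kz.\,z\,k\,z,\qquad Z=\lambda z.\,zM,\qquad N_m=\bigl(\lambda f.\,f^{m+1}(Z)\bigr)\,T\,I.$$
Here $f^j(Z)=f(f(\cdots(fZ)\cdots))$, with $j$ occurrences of $f$. Since $TXI\twoheadrightarrow XI$ for every $X$, and $ZI\twoheadrightarrow M$, we have $N_m\twoheadrightarrow M$.

**Proposition 5.4.** *For every $m\geq1$ and every positive marking $u$ of $N_m$, there is $d\ge1$ such that $\operatorname{Wt}(N_m^u)$ has at least $m$ elements in $[d,md]$.*

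*Proof.* Let $a$ and $b$ be the numbers of marks on the first and second occurrences of $z$ in the body of the displayed $T$. Write the marked final argument as $\bullet^c\hat I$, where $\hat I$ is a marking of $I$ with no marks above its root. Then $a,b,c\ge1$.

Write $\circ$ for an unspecified number of marks. Write $X_j$ for any marking of $T^j(Z)$ in which each of the $j$ displayed copies of $T$ has $a$ and $b$ marks on its two occurrences of $z$.

The first head step copies the single marked $T$. It therefore gives a term $\circ\bigl(X_{m+1}(\bullet^c\hat I)\bigr)$. For $j\ge1$ and any $t$, we have
$$\begin{aligned}
\circ\bigl(X_j\,(\bullet^t\hat I)\bigr)
&\to_h\to_h\ \circ\Bigl(\bigl(\circ((\bullet^{a+t}\hat I)\,X_{j-1})\bigr)\,(\bullet^{t+b}\hat I)\Bigr)\\
&\to_h\ \circ\bigl(X_{j-1}\,(\bullet^{t+b}\hat I)\bigr).
\end{aligned}$$
The first two steps contract $\lambda k$ and $\lambda z$. The third has weight $a+t$.

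Starting with $t=c$, we obtain the head weights $a+c+ib$ for $0\le i\le m$. Put $d=a+b+c$. The weights with $1\le i\le m$ are distinct and lie in $[d,md]$. ∎

**Proof of Theorem C.** The terms $M^I,N_1,N_2,\dots$ all reduce to $M$ and have the same free variables as $M$. Suppose that $M$ reduces to all of them, and take $\ell$ from Proposition 5.3.

For each $m$, lift $M\twoheadrightarrow N_m$ to $M^{\mathbf 1}\twoheadrightarrow N_m^u$. The marking $u$ is positive, and Lemma 5.2(a) gives $\operatorname{Wt}(N_m^u)\subseteq\operatorname{Wt}(M^{\mathbf 1})$. Propositions 5.3 and 5.4 now give
$$m\le\ell\,(1+\log_2m)\qquad\text{for every }m\ge1.$$
This is false for large $m$. Hence $M$ fails to reduce to at least one of these expansions. ∎
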